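\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PX}{\mathcal{P}(X)}
\newcommand{\IP}{\mathcal{I}_{\mathcal{P}}}
\newcommand{\IQ}{\mathcal{I}_{\mathcal{Q}}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{THE MAXIMUM ENTROPY SINGULAR POTENTIAL\\ FROM YOUNG'S INEQUALITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The singular potential assigns to a vector of moments the optimal entropy of a probability
density with those moments. For bounded pseudo-Haar constraints and a general entropy-like
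objective function, Taylor described its domain by supporting hyperplanes and proved that it is
strictly convex, inherits the smoothness of the objective function, obeys an explicit lower bound
near the boundary and blows up there uniformly. This paper gives a short, self-contained proof of
these statements under the same hypotheses. One compactness argument in finite dimensions solves
the moment problem and produces the optimal density at the same time, so that the duality theory
of Borwein and Lewis is not needed. Convexity, the lower bound and the blow-up then follow from
three choices of test function in Young's inequality. The lower bound is obtained on an explicit
neighbourhood of the boundary that does not depend on the objective function.
\end{abstract}

\section{Introduction}

A system of many identical bodies can be described microscopically, by a probability density
$\rho$ on a state space $(X,\mu)$, or macroscopically, by finitely many averages
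\begin{equation}
b_i=\int_X a_i\rho\,d\mu,\qquad i=1,\dots,k.
\end{equation}
For nematic liquid crystals $X$ is the sphere of molecular orientations and $b$ is the Q-tensor.
To pass from the first description to the second, one minimises $\int_X\phi(\rho)\,d\mu$ with $b$
held fixed, the classical choice being $\phi(x)=x\ln x$. The minimum value $\psi_s(b)$, a function
on the set $\Q$ of attainable averages, is the \emph{singular potential}. It was introduced for
nematics by Katriel \emph{et al.}\ \cite{KKLS} and by Ball and Majumdar \cite{BM}.

Taylor \cite{T} developed the theory for bounded pseudo-Haar constraint functions and any
entropy-like $\phi$. His main result, which occupies Sections 2 and 3 of \cite{T}, has the
following parts. The set $\Q$ is open, bounded and convex, and is cut out by the inequalities
$u\cdot b<\esssup u\cdot a$. The minimum is attained at a unique density, given by a dual problem,
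and $\psi_s$ is strictly convex. The potential satisfies an explicit lower bound near $\partial\Q$
and tends to $+\infty$ there uniformly. Lastly, it is $C^m$ if $\phi$ is $C^m$ with $m\geq2$ and
$\phi''>0$. The purpose of this paper is to prove all of this more simply. The precise statements
are Theorems \ref{thmMoment} and \ref{thmDual}--\ref{thmSmooth}.

Section \ref{secMoment} treats the moment problem. The proof in \cite{T} imports two theorems of
Borwein and Lewis \cite[Theorems 2.9 and 4.8]{BL}. The first constructs a feasible density bounded
away from zero. The second provides the minimiser, and rests on quasi-relative interiors, Fenchel
duality in function spaces and the conjugation of integral functionals. Lindstrom \cite{L} showed
how to avoid the first of these three tools while keeping the other two. Csisz\'ar and Mat\'u\v{s}
\cite{CM} treat much more general integrands, and determine the effective domain of the value
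function, within a correspondingly larger theory. Halaseh, Magron and Skomra \cite{HMS} recently
gave a concise route to exponential densities, using information projections and assuming that the
moments lie in the relative interior of the moment cone. In the proof below no feasible density or
interior point is needed beforehand. The hyperplane inequalities are used directly to show that the
dual function has a maximum. This one step gives the description of $\Q$, its openness and the
optimal density, and replaces both imported theorems as well as the separation argument of \cite{T}.

Section \ref{secPotential} concerns $\psi_s$. In \cite{T} the blow-up comes at the end of a chain:
a lemma on nearest boundary points, a concentration estimate, a proof that the sets of concentration
shrink uniformly in all directions, and the lower bound. Here the blow-up is proved in a few lines
that use none of these. The uniform shrinking is not needed for the lower bound either, and its
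removal makes the range of validity of that bound explicit. Section \ref{secApplications} recovers
the equivalence of the microscopic and macroscopic free energies. Apart from basic integration
theory and compactness in Euclidean space, the only theorem used without proof is the inverse
function theorem.

The individual devices have precedents, and the contribution lies in the shorter route through
them. Existence by coercivity of the dual function is classical for the Shannon entropy
\cite{BN,MP,J}, and is used for matrices in \cite{H}. Normalising a divergent sequence is the usual
way to find a direction of recession, and the blow-up argument exploits the lower semicontinuity of
a convex conjugate \cite{R}. That a feasible density of Lagrange form is optimal, by a pointwise
inequality, is well known; see \cite{CM} and Z\u{a}linescu \cite{Z}. The concentration estimate
within Theorem \ref{thmGrowth}, the use of the inverse function theorem, and the argument of
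Section \ref{secApplications} follow \cite{T}.

\section{The Moment Problem}
\label{secMoment}

Affine functions $\ell(z)=\alpha+\lambda\cdot z$ on $\R^k$ will be identified with vectors
$(\alpha,\lambda)\in\R^{k+1}$. Throughout, $0<\mu(X)<\infty$, $a\in L^\infty(X,\R^k)$, and the
functions $1,a_1,\dots,a_k$ are \emph{pseudo-Haar}, that is, linearly independent on each set of
positive measure. Equivalently, $\ell(a)\neq0$ almost everywhere whenever $\ell\neq0$.

\begin{definition}
Let $\PX$ be the set of non-negative $\rho\in L^1(X)$ with $\int_X\rho\,d\mu=1$, and write
$b_\rho=\int_Xa\rho\,d\mu$. For $b\in\R^k$, $u\in\mathbb{S}^{k-1}$ and $\epsilon>0$, put
\begin{align*}
\A_b&=\{\rho\in\PX:b_\rho=b\}, & \Q&=\{b_\rho:\rho\in\PX\},\\
S_u&=\esssup_{t\in X}u\cdot a(t), & E^u_\epsilon&=\{t\in X:S_u-u\cdot a(t)<\epsilon\}.
\end{align*}
The moment vector of the uniform density $1/\mu(X)$ is denoted by $\bar b$.
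\end{definition}

The pseudo-Haar property, applied to $\ell(z)=S_u-u\cdot z$, gives for each unit vector $u$
\begin{equation}\label{eqStrict}
u\cdot a<S_u\quad\text{almost everywhere.}
\end{equation}

\begin{definition}
A convex function $\phi:[0,\infty)\to(-\infty,\infty]$ is \emph{entropy-like} if it is finite,
strictly convex and $C^1$ on $(0,\infty)$, with $\phi'(x)\to-\infty$ as $x\to0^+$ and
$\phi(x)/x\to+\infty$ as $x\to\infty$. It may be unbounded near $0$.
\end{definition}

Fix an entropy-like $\phi$. Then $g=(\phi')^{-1}$ is a continuous increasing bijection from $\R$ to
$(0,\infty)$. For $s\in\R$, the function $x\mapsto sx-\phi(x)$ on $[0,\infty)$ is maximised at
$x=g(s)$ and nowhere else. Its maximum value $\phi^*(s)$ therefore satisfies
\[
g(s)(s'-s)\leq\phi^*(s')-\phi^*(s)\leq g(s')(s'-s),
\]
so that $\phi^*$ is $C^1$ and increasing, with derivative $g$. As $\phi\geq-\phi^*(0)$, the integral
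$H(\rho)=\int_X\phi(\rho)\,d\mu$ is defined in $(-\infty,\infty]$ for every measurable $\rho\geq0$.
Integrating Young's inequality $\phi(x)\geq sx-\phi^*(s)$ shows that, for $0\leq\rho\in L^1(X)$ and
$f\in L^\infty(X)$,
\begin{equation}\label{eqYoung}
H(\rho)\geq\int_X\big(\rho f-\phi^*(f)\big)\,d\mu,
\quad\text{with equality if and only if }\rho=g(f)\text{ a.e.}
\end{equation}
Finally, for any $b\in\R^k$ define the \emph{dual function} on $\R^{k+1}$ by
\begin{equation}
D_b(\ell)=\ell(b)-\int_X\phi^*(\ell(a))\,d\mu.
\end{equation}

\begin{theorem}\label{thmMoment}
For $b\in\R^k$ the following are equivalent.
\begin{enumerate}
\item[(i)] $b\in\Q$.
\item[(ii)] $u\cdot b<S_u$ for every $u\in\mathbb{S}^{k-1}$.
\item[(iii)] $g(\ell(a))\in\A_b$ for some affine function $\ell$.
\end{enumerate}
Moreover, $\Q$ is open, bounded and convex.
\end{theorem}

\begin{proof}
Clearly (iii) implies (i), and (i) implies (ii) on integrating \eqref{eqStrict} against some
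$\rho\in\A_b$.

Assume (ii). Since $a$ is bounded, $D_b$ is $C^1$ with gradient
$(1,b)-\int_X(1,a)\,g(\ell(a))\,d\mu$, so any maximiser of $D_b$ satisfies (iii). A maximiser exists
if the closed set $\{D_b\geq D_b(0)\}$ is bounded. Suppose instead that this set contains a sequence
with $|\ell_n|\to\infty$, and pass to a subsequence along which $\ell_n/|\ell_n|\to\ell\neq0$. Fix
$j\in\mathbb{N}$, and let $\sigma=j$ where $\ell(a)>0$ and $\sigma=1/j$ elsewhere. Then $H(\sigma)$
is finite, and by \eqref{eqYoung}
\[
D_b(0)\leq D_b(\ell_n)\leq\ell_n(b)-\int_X\sigma\,\ell_n(a)\,d\mu+H(\sigma).
\]
Divide by $|\ell_n|$ and let $n\to\infty$. With $s_\pm=\max(\pm s,0)$, this gives
\[
j\int_X\ell(a)_+\,d\mu-\frac1j\int_X\ell(a)_-\,d\mu\leq\ell(b).
\]
As $j$ is arbitrary, $\ell(a)\leq0\leq\ell(b)$ almost everywhere. No non-zero constant has this
property, so the linear part $\lambda$ of $\ell$ is non-zero. Then $u=\lambda/|\lambda|$ satisfies
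$S_u\leq u\cdot b$, contrary to (ii).

By (ii), $\Q$ is convex and lies in the ball of radius $\|a\|_\infty$. Since
$|S_u-S_{u'}|\leq\|a\|_\infty|u-u'|$, for $b\in\Q$ the function $u\mapsto S_u-u\cdot b$ has a
positive minimum on the sphere. Thus (ii) persists near $b$, and $\Q$ is open.
\end{proof}

\section{The Singular Potential}
\label{secPotential}

\begin{definition}
The \emph{singular potential} is $\psi_s(b)=\inf\{H(\rho):\rho\in\A_b\}$, for $b\in\Q$.
\end{definition}

The first test function to be used in \eqref{eqYoung} is the one just constructed.

\begin{theorem}\label{thmDual}
For $b\in\Q$, the function $D_b$ has a unique maximiser $\ell_b=(\alpha(b),\lambda(b))$, and $H$ has
a unique minimiser $\rho_b$ in $\A_b$. They satisfy
\begin{equation}
\rho_b=(\phi')^{-1}\big(\alpha(b)+\lambda(b)\cdot a\big),\qquad\psi_s(b)=H(\rho_b)=D_b(\ell_b).
\end{equation}
In particular $\rho_b$ is bounded away from $0$ and $+\infty$. The function $\psi_s$ is strictly
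convex.
\end{theorem}

\begin{proof}
If $\rho\in\A_b$ and $\ell$ is affine then $\int_X\rho\,\ell(a)\,d\mu=\ell(b)$. So \eqref{eqYoung}
reads $H(\rho)\geq D_b(\ell)$, with equality exactly when $\rho=g(\ell(a))$. By Theorem
\ref{thmMoment}(iii) equality does occur. Hence $\min_{\A_b}H=\max D_b$, and every minimiser $\rho$
is related to every maximiser $\ell$ by $\rho=g(\ell(a))$. Both are therefore unique, because $g$ is
injective and $\ell(a)$ determines $\ell$.

If $b'\in\Q$ and $b'\neq b$, then $\rho_{b'}\neq\rho_b=g(\ell_b(a))$, so that
\begin{equation}\label{eqSupport}
\psi_s(b')=H(\rho_{b'})>D_{b'}(\ell_b)=\psi_s(b)+\lambda(b)\cdot(b'-b).
\end{equation}
Thus $\psi_s$ has a strictly supporting affine function at every point, and is strictly convex.
\end{proof}

The lower bound comes from a test function with two values.

\begin{theorem}\label{thmGrowth}
Let $c=d(\bar b,\partial\Q)/(1+2\|a\|_\infty)>0$. Let $b\in\Q$, let $b_0$ be a point of $\partial\Q$
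nearest to $b$, and write $b_0-b=\epsilon^2u$ with $\epsilon>0$ and $|u|=1$. If $\epsilon<c$, then
\begin{equation}\label{eqGrowth}
\psi_s(b)\geq\mu(E^u_\epsilon)\,\phi\left(\frac{1-\epsilon}{\mu(E^u_\epsilon)}\right)
+\mu(X\setminus E^u_\epsilon)\,\phi\left(\frac{\epsilon}{\mu(X\setminus E^u_\epsilon)}\right).
\end{equation}
\end{theorem}

\begin{proof}
For $z\in\Q$, the open ball about $z$ of radius $d(z,\partial\Q)$ lies in $\Q$. By Theorem
\ref{thmMoment},
\begin{equation}\label{eqDist}
S_e-e\cdot z\geq d(z,\partial\Q)\qquad\text{for all }e\in\mathbb{S}^{k-1}.
\end{equation}
As $b_0\notin\Q$, some unit vector $e$ has $e\cdot b_0\geq S_e\geq e\cdot b+\epsilon^2$. This forces
$e\cdot u\geq1$, so that $e=u$ and $S_u-u\cdot b=\epsilon^2$.

Let $E=E^u_\epsilon$, $F=X\setminus E$ and $\theta=\mu(F)/\mu(X)$, noting that $\theta<1$ by the
definition of $S_u$. Almost everywhere, $S_u-u\cdot a$ lies in $[0,\epsilon)$ on $E$ and in
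$[\epsilon,2\|a\|_\infty]$ on $F$. Averaging it against $\rho_b$ and against the uniform density
gives
\[
\epsilon\int_F\rho_b\,d\mu\leq\epsilon^2,\qquad
d(\bar b,\partial\Q)\leq S_u-u\cdot\bar b\leq\epsilon+2\|a\|_\infty\theta.
\]
Since $\epsilon<c$, the second of these implies $\theta>\epsilon$, and so
\[
p:=\frac{1-\epsilon}{\mu(E)}>\frac{1}{\mu(X)}>\frac{\epsilon}{\mu(F)}=:q.
\]
Let $\sigma=p$ on $E$ and $\sigma=q$ on $F$, so that $H(\sigma)$ is the right-hand side of
\eqref{eqGrowth}. Take $f=\phi'(\sigma)$ in \eqref{eqYoung}. Then $\phi^*(f)=\sigma f-\phi(\sigma)$,
and
\[
\psi_s(b)-H(\sigma)\geq\int_Xf\,(\rho_b-\sigma)\,d\mu
=\big(\phi'(p)-\phi'(q)\big)\left(\epsilon-\int_F\rho_b\,d\mu\right)\geq0.\qedhere
\]
\end{proof}

The blow-up comes from a steep affine test function, and does not depend on the lower bound.

\begin{theorem}\label{thmBlowUp}
$\displaystyle\lim_{\delta\to0^+}\ \inf\{\psi_s(b):b\in\Q,\ d(b,\partial\Q)\leq\delta\}=+\infty$.
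\end{theorem}

\begin{proof}
Otherwise, as $\Q$ is bounded, there are $M\in\R$ and $b_j\in\Q$ with $\psi_s(b_j)\leq M$ and
$b_j\to b\in\partial\Q$. Then $D_b(\ell)=\lim_jD_{b_j}(\ell)\leq M$ for every $\ell$. Since
$b\notin\Q$, Theorem \ref{thmMoment} and \eqref{eqStrict} provide $u$ with $u\cdot(a-b)<0$ almost
everywhere. Take $\ell(z)=\alpha+nu\cdot(z-b)$ with $\alpha,n>0$. Because $\phi^*$ is increasing,
\[
\alpha\leq M+\int_X\phi^*\Big(\big(\alpha+nu\cdot(a-b)\big)_+\Big)\,d\mu.
\]
Almost everywhere, the argument of $\phi^*$ lies in $[0,\alpha]$ and tends to $0$ as $n\to\infty$.
By bounded convergence $\alpha\leq M+\mu(X)\phi^*(0)$, which is false for large $\alpha$.
\end{proof}

It remains to prove smoothness.

\begin{theorem}\label{thmSmooth}
Suppose that $\phi$ is $C^m$ on $(0,\infty)$, with $m\geq2$ and $\phi''>0$. Then $b\mapsto\ell_b$ is
$C^{m-1}$, the map $b\mapsto\rho_b$ is continuous into $L^\infty(X)$, and $\psi_s\in C^m(\Q)$. With
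$w=1/\phi''(\rho_b)$ and $Z=\int_Xw\,d\mu$,
\begin{equation}
\nabla\psi_s(b)=\lambda(b),\qquad
\nabla^2\psi_s(b)=\left(\int_Xa\otimes a\,w\,d\mu
-\frac1Z\int_Xaw\,d\mu\otimes\int_Xaw\,d\mu\right)^{-1}.
\end{equation}
\end{theorem}

\begin{proof}
The function $g$ is $C^{m-1}$, and hence so is $h(\ell)=\int_X(1,a)\,g(\ell(a))\,d\mu$. By the proof
of Theorem \ref{thmDual}, $\ell_b$ is the only solution of $h(\ell)=(1,b)$. The Jacobian of $h$ at
$\ell_b$ is $J=\int_X(1,a)\otimes(1,a)\,w\,d\mu$, whose quadratic form
$\ell\mapsto\int_X\ell(a)^2w\,d\mu$ is positive definite. By the inverse function theorem
$b\mapsto\ell_b$ is $C^{m-1}$. As $g$ is locally Lipschitz, $\rho_b=g(\ell_b(a))$ then depends
continuously on $b$ in $L^\infty(X)$. Using \eqref{eqSupport} at both $b$ and $b'$,
\[
\lambda(b)\cdot(b'-b)\leq\psi_s(b')-\psi_s(b)\leq\lambda(b')\cdot(b'-b).
\]
Since $\lambda$ is continuous, $\nabla\psi_s=\lambda$, and so $\psi_s$ is $C^m$. Its Hessian
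$\partial\lambda/\partial b$ is the lower right $k\times k$ block of $J^{-1}$. This block is the
inverse of the Schur complement of the entry $Z$ in $J$, which is the stated formula.
\end{proof}

This completes the proof of the main result of \cite{T}.

\begin{remark}
The uniform shrinking of the sets $E^u_\epsilon$, an ingredient of the proof in \cite{T}, is now a
consequence. By \eqref{eqDist}, the uniform density on $E^u_\epsilon$ has a moment vector $b$ with
$d(b,\partial\Q)\leq\epsilon$. For $\phi(x)=x\ln x$ this density shows that
$\psi_s(b)\leq-\ln\mu(E^u_\epsilon)$. Theorem \ref{thmBlowUp} then gives
$\sup_u\mu(E^u_\epsilon)\to0$ as $\epsilon\to0$.
\end{remark}

\begin{remark}
The pseudo-Haar property was used only through \eqref{eqStrict} and the linear independence of
$1,a_1,\dots,a_k$ in $L^\infty(X)$. The latter follows from \eqref{eqStrict}, which prevents any
$u\cdot a$ from being constant. All the results therefore hold under \eqref{eqStrict} alone. This
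hypothesis cannot be weakened: if $\{u\cdot a=S_u\}$ has positive measure, then the uniform density
on that set gives a point at which $z\mapsto u\cdot z$ attains its maximum over $\Q$, and $\Q$ is
not open.
\end{remark}

\section{Applications}
\label{secApplications}

The principal application in \cite{T} is the reduction of mean-field problems to finite dimensions.
It is included to show that nothing beyond the preceding results is required. Let $\phi$ be $C^2$ on
$(0,\infty)$ with $\phi''>0$, and let $A\neq\emptyset$ be relatively closed in $\Q$. Let $U$ be
real-valued, continuous and bounded below on $A$, and equal to $+\infty$ on $\Q\setminus A$. The
microscopic and macroscopic free energies are
\begin{equation}
\IP(\rho)=H(\rho)+U(b_\rho),\qquad\IQ(b)=\psi_s(b)+U(b)=\IP(\rho_b).
\end{equation}
Local minimisers are understood to have finite energy, and $\PX$ carries the $L^1$ topology.

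\begin{proposition}
Both energies attain their infima. The map $b\mapsto\rho_b$ is a bijection from the global, local or
strict local minimisers of $\IQ$ onto the minimisers of $\IP$ of the same kind. If $U$ is $C^1$ near
$b$, then $\nabla\IQ(b)=0$ if and only if the first variation of $\IP$ at $\rho_b$ vanishes in every
direction $\xi\in L^\infty(X)$ with $\int_X\xi\,d\mu=0$.
\end{proposition}

\begin{proof}
By Theorem \ref{thmBlowUp} the sublevel sets of $\IQ$ are compact, so $\IQ$ has a minimiser. For
$b\in A$, the restriction of $\IP$ to the convex set $\A_b$ is the convex functional $H$ plus a
constant. A local minimiser of $\IP$ lying in $\A_b$ must therefore be $\rho_b$. Furthermore
$\IP(\rho)\geq\IQ(b_\rho)$, and when $b_\rho\in A$ the inequality is strict unless
$\rho=\rho_{b_\rho}$. Since $\rho\mapsto b_\rho$ and $b\mapsto\rho_b$ are continuous, each kind of
minimality passes from $b$ to $\rho_b$ and back.

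Finally, let $\eta=\nabla\IQ(b)=\lambda(b)+\nabla U(b)$. As $\phi'(\rho_b)=\ell_b(a)$, the first
variation in the direction $\xi$ is $\eta\cdot\int_Xa\xi\,d\mu$, which is zero if $\eta=0$. For
$\xi=\eta\cdot(a-\bar b)$ it equals $\int_X\xi^2\,d\mu$, which is positive if $\eta\neq0$.
\end{proof}

\end{document}
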